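\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Large pseudoflat neighborhoods]{Large pseudoflat neighborhoods and uniform semi-positivity for blow-ups of the projective plane at nine points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a blow-up of the projective plane at nine points, and let $Y$ be an anti-canonical divisor with unitary flat normal bundle which is an elliptic curve or a cycle of rational curves. We prove, with no arithmetic condition, that pseudoflat neighborhoods of $Y$ exhaust $X$ up to a set of measure zero. We also give a necessary and sufficient condition for the anti-canonical bundles to be uniformly semi-positive when the points move and the curve degenerates.
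\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the neighborhood of an anti-canonical curve on which the anti-canonical bundle is flat.

We call $(X,Y)$ a \emph{nine point pair} if $X$ is obtained from $\mathbb P^2$ by nine blow-ups, possibly infinitely near, $Y\in|K_X^{-1}|$ is a smooth elliptic curve or a cycle of rational curves, and $N:=[Y]|_Y$ has degree zero on every component. A line bundle is \emph{semi-positive} if it has a $C^\infty$ Hermitian metric with semi-positive curvature. It is \emph{unitary flat} if its transition functions can be taken to be constants of modulus one. For smooth $Y$, the bundle $N$ is always unitary flat, and $\rank(N)\in\{0,1,2\}$ denotes the rank of its monodromy group. For a cycle, $N$ corresponds to a number $\alpha(N)\in\C^*$, and is unitary flat exactly when $|\alpha(N)|=1$.

It is now known that $K_X^{-1}$ is semi-positive if and only if $N$ is unitary flat. For Diophantine $N$, semi-positivity is due to Arnol'd, Ueda and Brunella \cite{A,U,B} in the smooth case and to Koike \cite{K1} for cycles. Koike \cite{K3} then proved the equivalence for cycles, and semi-positivity for smooth $Y$ with $\rank(N)\le1$. Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ} settled the remaining case. In each of these works one shows that $Y$ has \emph{small} pseudoflat neighborhoods, that is, neighborhoods with Levi-flat boundary. This leaves the following open.

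\begin{problem}
How large can a pseudoflat neighborhood of $Y$ be? When can the neighborhoods and the metrics be chosen uniformly in a family?
\end{problem}

We begin with the first question. A \emph{potential} on a neighborhood $V$ of $Y$ is a function $u\colon V\to[-\infty,\infty)$ which is locally of the form $\log|w|$, where $w$ is a local equation of the divisor $Y$. It is pluriharmonic off $Y$, and it exists exactly when $K_X^{-1}|_V$ is unitary flat.

\begin{theorem}\label{thm:main}
Let $(X,Y)$ be any nine point pair with $K_X^{-1}$ semi-positive. Then there are a connected open neighborhood $V$ of $Y$, a number $R\in(-\infty,+\infty]$ and a potential $u$ on $V$ such that:\\
$(i)$ $u\colon V\to[-\infty,R)$ is proper.\\
$(ii)$ $X\setminus V$ has Lebesgue measure zero.
\end{theorem}

For every regular value $r$, the set $\{u<r\}$ is a pseudoflat neighborhood of $Y$. Thus the neighborhood systems of \cite{K3} and \cite{CFSTZ} continue until they fill almost all of $X$.

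\begin{corollary}\label{cor:main}
Let $(X,Y)$ be as in Theorem \ref{thm:main}.\\
$(i)$ $K_X^{-1}$ has a $C^\infty$ metric whose curvature is semi-positive and non-zero almost everywhere.\\
$(ii)$ If $Y$ is a cycle and $N$ is not torsion, or if $Y$ is smooth and $\rank(N)=1$, then $\C^*$ acts holomorphically and non-trivially on the dense open set $V$.
\end{corollary}

The closest earlier work is that of Koike and Uehara. For smooth $Y$ and Diophantine $N$, they constructed the maximal holomorphic tubular neighborhood and asked whether its complement has volume zero \cite[\S2]{KU}. Theorem \ref{thm:main} answers the corresponding question for pseudoflat neighborhoods. These exist even when holomorphic tubular neighborhoods do not \cite{FT}. Note that $u$ is allowed to have critical points.

We turn to the second question. Let $(\mathcal X,\mathcal Y)\to S$ be a holomorphic family of nine point pairs $(X_s,Y_s)$ over a complex manifold, considered near a point $0\in S$. Fix a $C^\infty$ metric $h$ on $[\mathcal Y]$ and a holomorphic family of $2$-forms $\Omega_s$ with divisor $-Y_s$. Let $U$ be a small regular neighborhood of $Y_0$ in $X_0$. Transporting cycles to nearby fibers defines the period map
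\[
\Pi_s\colon H_2(\partial U,\R)\to\C,\qquad c\mapsto\int_c\Omega_s .
\]
A \emph{flat hypersurface} is a compact connected regular level set of a pluriharmonic function defined near it. It is Levi-flat.

\begin{theorem}\label{thm:family}
Let $S'\subset S$ be any subset with $0\in\overline{S'}$. The following are equivalent, where $s$ ranges over the points of $S'$ sufficiently close to $0$.\\
$(i)$ There are semi-positive $C^\infty$ metrics $h_s$ on $K_{X_s}^{-1}$ with $\log(h_s/h)$ uniformly bounded.\\
$(ii)$ $\Pi_s$ is not injective for any such $s$.\\
$(iii)$ There are such metrics with $\log(h_s/h)$ uniformly bounded in $C^k$ for every $k$.\\
$(iv)$ Every neighborhood $\mathcal U$ of $Y_0$ in $\mathcal X$ contains a neighborhood $\mathcal U'$ such that, for $s\in S'$ close to $0$, some flat hypersurface bounds a domain $V_s\subset X_s$ with $\mathcal U'\cap X_s\subset V_s\subset\mathcal U$.
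\end{theorem}

If $Y_0$ is smooth, then $b_2(\partial U)=3$ and $(ii)$ is automatic, so the theorem of \cite{CFSTZ} holds with locally uniform bounds. If $Y_0$ is a cycle, then $b_2(\partial U)=2$ and $(ii)$ is one real equation on $s$. For $S'=\{0\}$ it is Koike's condition $|\alpha(N_0)|=1$. It fails whenever $Y_s$ is smooth with $\rank(N_s)=2$ (Remark \ref{rmk:rank2}). Along such a degeneration the metrics must therefore blow up, even if the limit is semi-positive. Moreover, boundedness cannot be improved to continuity.

\begin{proposition}\label{prop:disc}
In the space of configurations of nine distinct points on a smooth cubic, there is no non-empty open set over which semi-positive $C^\infty$ metrics on $K_{X_s}^{-1}$ can be chosen continuously for the $C^1$ topology.
\end{proposition}

The idea of the proof of Theorem \ref{thm:main} is that the surface $X\setminus Y$ has many compactifications by nine point pairs. A neighborhood of definite size in a suitable new compactification is almost all of $X$. When $\rank(N)=2$, the new pairs can be kept in a compact family, and Theorem \ref{thm:family} suffices. Most of the work is for cycles and for rank one, the cases of \cite{K3}, where this compactness is not available. There we make the new pairs converge to a rational elliptic surface, find a flat hypersurface in it which encloses a small volume, and deform that hypersurface back.

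Two ideas come from elsewhere. The cancellation of small divisors by the holomorphic volume form, using transversal holomorphic discs and a fixed point argument, is the method of \cite{CFSTZ}. We adapt it to deformations of compact hypersurfaces, including circle bundles of non-zero degree. For elliptic curves with a holomorphic tubular neighborhood, the change of compactification is due to Abasheva and D\'eev \cite{AD}. We extend it to cycles and to non-linearizable neighborhoods. Our use of dense orbits of periods is in the spirit of Verbitsky \cite{V} and Lequen \cite{L}.

Section 2 reduces Theorem \ref{thm:main} to the construction of flat hypersurfaces. Section 3 shows that they persist under deformation. Section 4 constructs the new compactifications, and Section 5 gives estimates on rational elliptic surfaces. The results above are proved in Section 6.

\section{Preliminaries}

\subsection{Notation and known facts}\label{ss:facts}

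Let $(X,Y)$ be a nine point pair. Put $M:=X\setminus Y$. Fix a $2$-form $\Omega$ with divisor $-Y$, and let $\vol$ be the measure $\Omega\wedge\overline\Omega$ on $M$. We use $d^c=i(\bar\partial-\partial)$, and write $\mathbb D$ and $\mathbb H$ for the unit disc and the upper half plane.

By the Hodge index theorem, a class $c\in H^2(X,\R)$ with $c\cdot Y=0$ has $c^2\le0$, with equality only for multiples of $Y$. So the intersection form on $H_2(M,\R)$ is negative semi-definite, and the classes of square zero form its radical. By Lefschetz duality, the radical is the image of $H_2(\partial U,\R)$, where $U$ is a regular neighborhood of $Y$. The components of $Y$ are linearly independent in $H^2(X,\R)$, so $b_1(M)=0$.

If $Y$ is a cycle, $H_2(\partial U,\Z)$ is generated by a torus $T$ around a node and a class $F$ homologous to $Y$ in $X$, and
\begin{equation}\label{eq:period}
\alpha(N)^{\pm1}=\exp\Bigl(2\pi i\int_F\Omega\Big/\!\int_T\Omega\Bigr)
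\end{equation}
(see \cite[\S3]{F}). For either type of $Y$, if $N$ has finite order $m$, then $|mY|$ defines an elliptic fibration $X\to\mathbb P^1$.

We use the following two theorems.

\begin{theorem}[{\cite{K3}, \cite[Theorems 1.1, 1.3]{CFSTZ}, \cite[Theorem 1.1]{K4}}]\label{thm:known}
For a nine point pair the following are equivalent: $K_X^{-1}$ is semi-positive; $N$ is unitary flat; some neighborhood of $Y$ has a potential.
\end{theorem}

\begin{theorem}[Dani--Raghavan \cite{DR}]\label{thm:DR}
Let $v_1,\dots,v_p\in\R^n$ be linearly independent, with $p<n$. If their span contains no non-zero rational vector, then the $\mathrm{SL}_n(\Z)$-orbit of $(v_1,\dots,v_p)$ is dense in $(\R^n)^p$.
\end{theorem}

\subsection{Flat hypersurfaces and pseudoflat neighborhoods}

In this subsection $N$ is not torsion. Since $X$ is simply connected, a flat hypersurface $\Sigma\subset M$ divides $X$ into two components. Let $V_\Sigma$ be the one containing $Y$, and put $K_\Sigma:=X\setminus V_\Sigma$. The set $K_\Sigma$ is the compact region of $M$ bounded by $\Sigma$, so it does not depend on the compactification of $M$.

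Write $\Sigma=\{v=0\}$ with $v$ pluriharmonic. The Levi foliation is defined by the closed form $d^cv$, so its leaves are all compact or all dense. A compact leaf would be a curve of square zero disjoint from $Y$. Its class in $\operatorname{Pic}(X)$ would be proportional to $Y$, and $N$ would be torsion. Hence the leaves are dense. By the maximum principle, every pluriharmonic function near $\Sigma$ is constant on $\Sigma$.

\begin{lemma}\label{lem:extend}
There is a potential on $V_\Sigma$ which tends to a constant $r_\Sigma$ at $\Sigma$ and is less than $r_\Sigma$ on $V_\Sigma$.
\end{lemma}

\begin{proof}
Choose the sign of $v$ so that $v<0$ on the side of $V_\Sigma$. The closed positive current $J=dd^c\max(v,0)$ is non-zero and supported on $\Sigma$. It is cohomologous to $dd^c\max(v,\delta)$ for small $\delta>0$, so its class has square zero. This class is orthogonal to $Y$, hence is a positive multiple of $Y$. Thus $dd^c\psi=2\pi c\,\delta_Y-J$ for some function $\psi$ and some $c>0$, where $\delta_Y$ is the current of integration.

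The function $\psi+\max(v,0)$ is pluriharmonic near $\Sigma$. So $\psi$ is continuous there and constant on $\Sigma$, say zero. By the maximum principle, $\psi<0$ on $V_\Sigma$. Then $\psi/c$ is the required potential.
\end{proof}

\begin{proposition}\label{prop:reduce}
If $\inf_\Sigma\vol(K_\Sigma)=0$, where $\Sigma$ runs over the flat hypersurfaces of $M$, then the conclusion of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Two potentials $u_1,u_2$ differ by a constant near $Y$. Indeed, $u_1-u_2$ is pluriharmonic across $Y$ and constant on the flat hypersurface $\{u_1=r\}$ for $r\ll0$. So we may normalize the potentials $u_\Sigma$ of Lemma \ref{lem:extend} to have the same germ along $Y$.

Suppose $r_\Sigma\le r_{\Sigma'}$, and let $G$ be the component of $V_\Sigma\cap V_{\Sigma'}$ containing $Y$. Then $u_\Sigma=u_{\Sigma'}$ on $G$. A point of $\partial G\cap V_\Sigma$ would lie on $\Sigma'$, giving $r_{\Sigma'}=u_\Sigma<r_\Sigma$ there. Hence $V_\Sigma=G\subset V_{\Sigma'}$.

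The $u_\Sigma$ therefore glue to a potential $u$ on $V:=\bigcup V_\Sigma$. Put $R:=\sup r_\Sigma$. The minimum principle on the regions $V_{\Sigma'}\setminus V_\Sigma$ gives $u\ge r_\Sigma$ on $V\setminus V_\Sigma$, so $u$ is proper. Finally, $X\setminus V\subset K_\Sigma$ for every $\Sigma$.
\end{proof}

\section{Flat hypersurfaces under deformation}

\subsection{Two models and the statement}

We consider two kinds of flat hypersurfaces $\Sigma$ in a surface with a holomorphic volume form $\Omega$. Constant multiples of $\Omega$ are allowed.

\medskip
\noindent\textbf{Model (a).} $\Sigma$ is the unit circle bundle of a unitary flat line bundle on an elliptic curve, and $\Omega=dz\wedge dw/w$ in flat coordinates. Then $\Sigma$ is a real torus. The forms $\omega_0:=\Omega|_\Sigma$ and $\theta_0:=d\arg w$ are invariant under translations. Let $\Theta$ be the space of invariant real $1$-forms, and put $\eta_0:=0$.

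\medskip
\noindent\textbf{Model (b).} Let $|\rho|=1$, and let $g$ be holomorphic with $0<|g|<1$ on an annulus around $\{|w|=r\}$. Divide the product of $\C^*$ and the annulus by the following relation, and take the following form:
\begin{equation}\label{eq:tate}
(\xi,w)\sim(g(w)\xi,\rho w),\qquad \Omega=\frac{d\xi}{2\pi i\xi}\wedge\frac{dw}{2\pi i w}.
\end{equation}
Let $\Sigma=\{|w|=r\}$. Rotation of $\xi$ makes $\Sigma$ a principal $\R/\Z$-bundle over a $2$-torus. Its Euler number is, up to sign, the winding number of $g$. Let $Z$ generate the action. Then $\theta_0:=\iota_Z\Omega|_\Sigma=dw/(2\pi iw)$ comes from a closed nowhere vanishing real form on the base, and we choose linear coordinates on the base in which it is constant. Let $\Theta$ be the space of constant real $1$-forms on the base, and let $e$ be a connection form with constant curvature. We call a tensor \emph{invariant} if it has constant coefficients with respect to $\Theta$ and $e$. The form $\Omega|_\Sigma-e\wedge\theta_0$ comes from the base. Hence $\Omega|_\Sigma=\omega_0+d\eta_0$, where $\omega_0$ is invariant and $\eta_0$ comes from the base.

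\medskip
In both models every cohomology class has an invariant representative. The Levi foliation is $\ker\theta_0$, and the kernel of $\theta\mapsto\int_\Sigma\theta\wedge\Omega$ on $\Theta$ is $\R\theta_0$. Let $H_2^\circ(\Sigma)\subset H_2(\Sigma,\R)$ be the Poincar\'e dual of $\Theta$. In model (b) it is the plane spanned by the preimages of loops in the base. It is all of $H_2(\Sigma,\R)$, except in model (b) with Euler number zero.

\begin{theorem}\label{thm:stable}
Let $\mathcal M\to S$ be a holomorphic submersion with two-dimensional fibers $M_s$, carrying a holomorphic family of volume forms $\Omega_s$. Let $\Sigma\subset M_0$ be as in model {\rm(a)} or {\rm(b)}. Then there is $\delta>0$ with the following property. For every $s$ near $0$ such that the period map of $\Omega_s$ is not injective on $H_2^\circ(\Sigma)$, there is a $C^2$ embedding
\[
\Psi_s\colon\Sigma\times(-\delta,\delta)\to M_s
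\]
on whose image the second coordinate $v$ is pluriharmonic. The maps $\Psi_s$ and their inverses are uniformly bounded in $C^1$, and $\Psi_s(\cdot,0)$ tends in $C^1$ to the inclusion of $\Sigma$ as $s\to0$.
\end{theorem}

\subsection{A Beurling transform along the leaves}

For $\theta\in\Theta$ near $\theta_0$, choose an invariant frame $Z_1,Z_2$ of $\ker\theta$ depending continuously on $\theta$. Take $Z_2=Z$ in model (b), and let the frame be positively oriented on the complex leaves when $\theta=\theta_0$. The two fields commute. Put $D=Z_1+iZ_2$ and $\bar D=Z_1-iZ_2$. Let $\mathcal H$ be the Sobolev space $W^{5,2}(\Sigma)$, a Banach algebra contained in $C^3$.

\begin{lemma}\label{lem:beurling}
There are unitary operators $\cB=\cB_\theta$ on $L^2(\Sigma)$, uniformly bounded on $\mathcal H$, with $D\cB=\cB D=\bar D$ and $\cB1=1$. If $\mu$ is smooth and $\sup|\mu|<1$, then $\sup_\theta\|\cB\mu\|<1$ for some equivalent norm on $\mathcal H$.
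\end{lemma}

\begin{proof}
In model (a), the symbols of $D$ and $\bar D$ have the same modulus. Let $\cB$ be the Fourier multiplier $\bar D/D$, with value $1$ where the symbols vanish. It commutes with translations.

In model (b), decompose functions under the circle action. On the part where $Z=2\pi im$ we have $D=Z_1-2\pi m$ and $\bar D=Z_1+2\pi m$. Put $P=2\pi m(Z_1-2\pi m)^{-1}$ for $m\neq0$ and $P=0$ for $m=0$, and let $\cB=1+2P$. Since $Z_1$ is skew-adjoint, $\|P\|\le1$ and $\cB$ is unitary. For an invariant field $E$ we have $[E,Z_1]=cZ$ with $c$ a bounded constant, so $[E,P]=-icP^2$. Thus all iterated commutators of $\cB$ with invariant fields are uniformly bounded on $L^2$.

Now put $\|f\|=\sum_{|I|\le5}\varepsilon^{|I|}\|E_If\|_{L^2}$, where $E_I$ runs over the words in a fixed invariant frame. The difference $E_I\cB\mu f-\cB\mu E_If$ is bounded in $L^2$ by derivatives of $f$ of order less than $|I|$. Hence $\|\cB\mu\|\le\sup|\mu|+C\varepsilon$, and we take $\varepsilon$ small.
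\end{proof}

For a $1$-form $\varphi$ put
\[
\cT\varphi:=\varphi(\bar D)-\cB\bigl(\varphi(D)\bigr).
\]
Then $\cT$ kills exact forms, and $D\cT\varphi=d\varphi(D,\bar D)$. Therefore
\begin{equation}\label{eq:T}
\theta\wedge d\varphi=0\iff D\cT\varphi=0 .
\end{equation}
In model (b), $\cT$ commutes with the circle action, and $\cT\varphi=-2i\varphi(Z)$ if $\varphi$ is invariant under that action. In particular $\cT\eta_0=0$ for every $\theta$, in both models.

\subsection{Proof of Theorem \ref{thm:stable}}

\emph{Step 1: transversal discs.}
Extend the inclusion to a smooth family of embeddings $j_s\colon\Sigma\to M_s$. Write $j_s^*\Omega_s=\omega_s+d\eta_s$, with $\omega_s$ closed and invariant and $(\omega_s,\eta_s)\to(\omega_0,\eta_0)$ in $C^\infty$. Fix an invariant field $E$ with $\theta_0(E)=1$. For $s$ as in the theorem there is $\theta=\theta_s\in\Theta$ with $\int\theta\wedge j_s^*\Omega_s=0$ and $\theta(E)=1$, and $\theta_s\to\theta_0$. The invariant form $\theta\wedge\omega_s$ has integral zero, so it vanishes.

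Write the $(1,0)$-part of $E$ as a finite sum $\sum\chi_kX_k$. Here the $X_k$ are vertical holomorphic vector fields on coordinate patches of $\mathcal M$, and the $\chi_k$ are smooth functions on $\Sigma$ supported in those patches. For small $\zeta\in\C$ put
\[
\Phi_s(x,\zeta)=\exp(\zeta\chi_1(x)X_1)\circ\dots\circ\exp(\zeta\chi_l(x)X_l)\,(j_s(x)).
\]
This map is holomorphic in $\zeta$. So $\Phi_s^*\Omega_s=\sigma+d\zeta\wedge\tau$, where $\sigma$ and $\tau$ are forms on $\Sigma$ depending on $\zeta$. Since $\Omega_s$ is closed, they are holomorphic in $\zeta$ and $\partial_\zeta\sigma=d_\Sigma\tau$. With $Q_s(x,\zeta)=\eta_s+\int_0^\zeta\tau\,d\zeta$ we get $\Phi_s^*\Omega_s=\omega_s+dQ_s$.

For a small function $f$, write $Q_s(f)$ for the $1$-form $x\mapsto Q_s(x,f(x))$. The pull-back of $\Omega_s$ by $x\mapsto\Phi_s(x,f(x))$ is then $\omega_s+dQ_s(f)$.

\emph{Step 2: a fixed point.}
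We solve
\begin{equation}\label{eq:fix}
\cT Q_s(f)=c
\end{equation}
for small constants $c\in\C$. At $s=0$ and $\zeta=0$ we have $\tau=\tau_0:=\iota_E\Omega_0|_\Sigma$, which restricts to a nowhere vanishing $(1,0)$-form on the leaves. So for $\theta=\theta_0$ the function $a=\tau_0(\bar D)$ has no zero, and $\mu=\tau_0(D)/a$ satisfies $\sup|\mu|<1$. Consider on $\mathcal H$ the holomorphic map
\[
G\mapsto G+c-\cT Q_s(G/a).
\]
Its derivative differs from $\cB\mu$ by an operator whose norm tends to zero as $(s,G)\to(0,0)$. Its value at $G=0$ is $c-\cT(\eta_s-\eta_0)$. By Lemma \ref{lem:beurling}, it is a contraction of a fixed small ball when $s$ and $c$ are small. We obtain a solution $f_c\in\mathcal H$ of \eqref{eq:fix}, holomorphic in $c$ on a disc independent of $s$, with
\[
\|f_c\|\le C(|c|+\|\eta_s-\eta_0\|).
\]

\emph{Step 3: the pluriharmonic function.}
Put $\varphi_c=Q_s(f_c)$, $\varphi_c'=\partial_c\varphi_c$ and $\Psi(x,c)=\Phi_s(x,f_c(x))$. By \eqref{eq:T} we have $\theta\wedge(\omega_s+d\varphi_c)=0$. Hence $\omega_s+d\varphi_c=\theta\wedge\beta_c$, where
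\[
\beta_c:=\iota_E(\omega_s+d\varphi_c)=\iota_E\omega_s+\mathcal L_E\varphi_c-d(\varphi_c(E)).
\]
Consequently $\Psi^*\Omega_s=\theta\wedge\beta_c+dc\wedge\varphi_c'$. The form $\beta_c$ is uniformly close to $\tau_0$, so $|\beta_c(D)|<|\beta_c(\bar D)|$ everywhere.

We claim that $\cT\beta_c$ equals the constant $k:=\cT(\iota_E\omega_s)$. In model (a) this follows from $\cT\mathcal L_E\varphi_c=E(\cT\varphi_c)=0$. In model (b) we have $\theta\wedge d\beta_c=0$, so $D\cT\beta_c=0$, and $\cT\beta_c$ is invariant under the circle action. To compute it we may therefore replace $\varphi_c$ by its average over the circle. On averaged forms $\cT=-2i\,\iota_Z$, which commutes with $\mathcal L_E$. The claim follows.

Since $\Omega_s^2=0$, we have $\theta\wedge\beta_c\wedge\varphi_c'=0$. So $\varphi_c'=p\beta_c$ on $\ker\theta$ for some function $p$. From $\cT\varphi_c'=1$ we get $\cT((kp-1)\beta_c)=0$. As $\cB$ is unitary,
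\[
\|(kp-1)\beta_c(\bar D)\|_{L^2}=\|(kp-1)\beta_c(D)\|_{L^2},
\]
which forces $kp=1$. Put $\Psi_s(x,v)=\Psi(x,-ikv)$ for real $v$. Then
\[
\Psi_s^*\Omega_s=-i\,(dv+i\theta)\wedge k\varphi_c',\qquad k\varphi_c'=\beta_c\ \text{ on }\ker\theta .
\]
Hence the Jacobian of $\Psi_s$ is uniformly bounded below. The maps $\Psi_s$ are uniformly bounded in $C^2$, and $\Psi_s(\cdot,0)\to j_0$ in $C^2$. So they embed $\Sigma\times(-\delta,\delta)$ for a uniform $\delta$. On the image, the closed form $dv+i\theta$ has zero wedge product with $\Omega_s$, so it is of type $(1,0)$. Thus $v$ is locally the real part of a holomorphic function. \qed

\section{Other compactifications of $X\setminus Y$}\label{s:compact}

In this section $N$ is unitary flat.

\subsection{The end of $M$}

For cycles with Diophantine $N$, a finer normal form than the following is given in \cite{K2}.

\begin{lemma}\label{lem:normal}
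If $Y$ is smooth, a neighborhood of $Y$ is the quotient of $\C\times\mathbb D$ by $\pi_1(Y)$, acting by maps $(z,w)\mapsto(z+a(w),\rho w)$ with $|\rho|=1$, and $\Omega=dz\wedge dw/(2\pi iw)$.

If $Y$ is a cycle with $b$ components, then after multiplying $\Omega$ by a constant, a punctured neighborhood of $Y$ is the quotient \eqref{eq:tate} of $\C^*\times(\mathbb D\setminus\{0\})$, where $g$ has a zero of order $b$ at $0$.
\end{lemma}

\begin{proof}
Take a potential $u$ near $Y$ (Theorem \ref{thm:known}). On the universal cover of $\{u<r\}$, $r\ll0$, write $u-r=\log|w|$ with $w$ holomorphic. Deck transformations multiply $w$ by constants of modulus one. Write $\Omega=\eta\wedge dw/(2\pi iw)$, with $\eta$ a nowhere vanishing $1$-form on the smooth fibers of $w$. The dual vector field is complete, because it descends to $X$ and is tangent to the compact level sets of $u$.

If $Y$ is smooth, the fibers of $w$ are diffeomorphic to the universal cover of $Y$. The flow makes $w$ a principal $\C$-bundle over $\mathbb D$, and a trivialization gives $z$.

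If $Y$ is a cycle, then $w^{-1}(0)$ is an infinite chain, and the other fibers are cylinders $\C/\Z p(w)$. Near a node take coordinates with $w=x_1x_2$. There $\eta=\sum f_{kl}x_1^kx_2^l\,dx_1/x_1$ with $f_{00}\ne0$. So $p(w)=\pm2\pi i\sum f_{kk}w^k$ is holomorphic and non-zero at $0$. It is invariant under the deck transformations. Replace $w$ by a coordinate $\tilde w$ with $d\tilde w/\tilde w=p(w)\,dw/(p(0)w)$, shrink the neighborhood, and rescale $\Omega$. Then $p\equiv1$.

Put $\xi=\exp(2\pi i\int\eta)$, integrating from a section of $w$ through a smooth point of the chain. Passing a node contributes $\pm\log w+O(1)$ to $2\pi i\int\eta$. The sign is the same at all nodes, by the residue theorem on the components. So one of the two generators of the deck group has the form \eqref{eq:tate}, with $g(w)/w^b$ bounded above and below.
\end{proof}

Put $w=e^{2\pi i\zeta}$, and $\xi=e^{2\pi iz}$ for a cycle. In both cases the end of $M$ is $(\C\times\mathbb H)/\Gamma$, with $\Omega=dz\wedge d\zeta$ and
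\begin{equation}\label{eq:deck}
\gamma(z,\zeta)=(z+a_\gamma(\zeta),\ \zeta+\vartheta_\gamma),\qquad
a_\gamma(\zeta)=\ell_\gamma(\zeta)+\sum_{m\ge1}a_{\gamma,m}e^{2\pi im\zeta}.
\end{equation}
Here $\vartheta\colon\Gamma\to\R$ is a homomorphism, and $\vartheta(\Gamma)/\Z$ is the monodromy group of $N$.

If $Y$ is smooth, then $\Gamma\cong\Z^3$, the $\ell_\gamma$ are constants, and $(\ell,\vartheta)$ embeds $\Gamma$ as a lattice in $\C\times\R$. For a basis $\gamma_0,\gamma_1,\gamma_2$ write $\ell_j,\vartheta_j$ for $\ell_{\gamma_j},\vartheta_{\gamma_j}$. Letting $\im\zeta\to\infty$ shows that the periods of $\Omega$ on the coordinate tori of the end are, up to sign,
\[
P_{jk}=\ell_j\vartheta_k-\ell_k\vartheta_j .
\]

If $Y$ is a cycle, the $\ell_\gamma$ are affine functions. The quotient $\bar\Gamma$ of $\Gamma$ by the central element $z\mapsto z+1$ is $\Z^2$. The commutator of lifts of any basis of $\bar\Gamma$ is $z\mapsto z\pm b$. The periods of $\Omega$ on the end are the real numbers $\vartheta_\gamma$.

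\subsection{Filling in the end}

The following equation can be solved without small divisors, because we do not require the solution to be $1$-periodic.

\begin{lemma}\label{lem:diff}
Let $a=\ell+\sum_{m\geq1}a_me^{2\pi im\zeta}$ be as in \eqref{eq:deck}, and let $t>0$. There is a holomorphic function $H$ on $\mathbb H$ with $H(\zeta+t)-H(\zeta)=a(\zeta)$. It is the sum of a polynomial of degree at most $\deg\ell+1$ and a function which tends to $0$ as $\im\zeta\to\infty$ with $\operatorname{Re}\zeta$ bounded.
\end{lemma}

\begin{proof}
The polynomial part is elementary. Let $m'$ be a positive element of $t^{-1}\Z$ nearest to $m$, and put
\[
H_m(\zeta)=\frac{e^{2\pi im\zeta}-e^{2\pi im'\zeta}}{e^{2\pi imt}-1},
\]
or $H_m=\zeta e^{2\pi im\zeta}/t$ if $m'=m$. Then $H_m(\zeta+t)-H_m(\zeta)=e^{2\pi im\zeta}$. For all but finitely many $m$ we have $|m-m'|\le1/(2t)$, and the denominator has modulus at least $4t|m-m'|$. Hence $|H_m(\zeta)|\le C|\zeta|e^{-2\pi\min(m,m')\im\zeta}$ with $C$ independent of $m$. So $\sum a_mH_m$ converges and decays as required.
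\end{proof}

\begin{proposition}\label{prop:compact}
Let $\gamma_0,\gamma_1,\gamma_2$ be a basis of $\Gamma$ if $Y$ is smooth, and let $\gamma_0,\gamma_1$ lift a basis of $\bar\Gamma$ if $Y$ is a cycle. Assume $\vartheta_0>0$. Then there is a nine point pair $(X',Y')$ with $X'\setminus Y'$ biholomorphic to $M$, on which $\Omega$ has divisor $-Y'$, such that:\\
$(i)$ If $Y$ is smooth, then $Y'=\C/\langle P_{10},P_{20}\rangle$, and $2\pi i\operatorname{Res}\Omega$ is the standard $1$-form, up to sign. The monodromy of $N'$ along $P_{j0}$ is $e^{\pm2\pi i\vartheta_j/\vartheta_0}$.\\
$(ii)$ If $Y$ is a cycle, so is $Y'$. On its components $2\pi i\operatorname{Res}\Omega=\pm\vartheta_0\,d\xi/(2\pi i\xi)$, and $\alpha(N')=e^{\pm2\pi i\vartheta_1/\vartheta_0}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:diff} to $a_{\gamma_0}$ and $t=\vartheta_0$. Put $z'=z-H(\zeta)$ and $w'=e^{2\pi i\zeta/\vartheta_0}$. These are coordinates on $(\C\times\mathbb H)/\langle\gamma_0\rangle$, and $\Omega=\vartheta_0\,dz'\wedge dw'/(2\pi iw')$. The element $\gamma_j$ multiplies $w'$ by $e^{2\pi i\vartheta_j/\vartheta_0}$ and adds to $z'$ the function
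\[
a_j'(\zeta)=a_{\gamma_j}(\zeta)-H(\zeta+\vartheta_j)+H(\zeta).
\]

Let $Y$ be smooth. Since $\gamma_j$ commutes with $\gamma_0$, the function $a_j'$ is $\vartheta_0$-periodic. It tends to $P_{j0}/\vartheta_0$ as $\im\zeta\to\infty$, so it is holomorphic in $w'$ at $0$. The numbers $P_{10},P_{20}$ are independent over $\R$, because $\Gamma$ is a lattice in $\C\times\R$. Thus the action extends over $w'=0$, where it is free and properly discontinuous. This adds the curve in $(i)$ to $M$.

Let $Y$ be a cycle. The commutator relation gives $a_1'(\zeta+\vartheta_0)=a_1'(\zeta)\pm b$. Replacing $\gamma_1$ by its inverse if necessary, we take the sign to be $+$. Also $a_1'$ is an affine function plus $o(1)$. Hence $\gamma_1$ multiplies $\xi'=e^{2\pi iz'}$ by $w'^{\,b}$ times a holomorphic unit in $w'$. As for the Tate curve, add an infinite chain of rational curves over $w'=0$, using the charts $(\xi'w'^{-k},\ \xi'^{-1}w'^{\,k+1})$, $k\in\Z$. The map $\gamma_1$ extends and shifts the charts by $b$. Its action is free and properly discontinuous, and the quotient adds the cycle in $(ii)$ to $M$.

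In both cases we get a compact surface $X'$ with $Y'\in|K_{X'}^{-1}|$, and $\log|w'|$ is a potential. Since $b_1(X')\le b_1(M)=0$ and all plurigenera vanish, $X'$ is a projective rational surface. The bundle $K_{X'}^{-1}$ is nef of square zero. So $X'$ has Picard number ten and no curve of self-intersection less than $-2$, and is therefore a nine-fold blow-up of $\mathbb P^2$.
\end{proof}

\section{Estimates on rational elliptic surfaces}\label{s:elliptic}

We use Tate's uniformization \cite[Chapter V]{S}. For $(A,B)$ in a small neighborhood of $(-3,2)\in\C^2$, the smooth locus of the cubic $y^2=x^3+Ax+B$ is $\C^*/q^{\Z}$, read as $\C^*$ if $q=0$. The origin is $\xi=1$, and $dx/y=\kappa\,d\xi/\xi$. The identification is holomorphic in $(A,B)$, and $\kappa$ and $q/(4A^3+27B^2)$ are holomorphic units.

Fix a small $\delta_0>0$. Let $\mathcal P$ be the set of pairs of polynomials $A(t),B(t)$ of degrees $4$ and $6$ such that:
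\begin{itemize}
\item the leading coefficients satisfy $A_\infty=-3$ and $|B_\infty-2|\le\delta_0$;
\item all zeros of $AB$ lie in $\{|t|\le1\}$, and two of them are at distance $1$.
\end{itemize}
This set is compact. In this section constants depend only on $\mathcal P$. For $(A,B)\in\mathcal P$ with $\Delta:=4A^3+27B^2\not\equiv0$, consider the elliptic surface $y^2=x^3+A(t)x+B(t)$, and put
\[
\Omega_{A,B}=-\frac{dx\wedge dt}{(2\pi i)^2\kappa(A_\infty,B_\infty)\,y},\qquad
\lambda=1+\log^+\frac1{\|\Delta\|}.
\]
Here $\|\Delta\|$ is the largest modulus of a coefficient. Volumes in this section refer to $\Omega_{A,B}$.

\begin{lemma}\label{lem:volume}
There are constants $R_1$ and $C$ such that:\\
$(i)$ Some Jordan curve in $\{1<|t|<R_1\}$ around the unit disc has as its preimage a hypersurface $\Sigma$ of model {\rm(b)}, with $\rho=1$ and $g=q$.\\
$(ii)$ The volume of the part of the surface over $\{|t|\le R_1\}$ is at most $C\lambda$.
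\end{lemma}

\begin{proof}
For large $|t|$, apply the uniformization to $(A/t^4,B/t^6)$. This gives functions $q(t)$ and $\kappa(t)$, holomorphic at $\infty$. Define $w=t^{-1}+O(t^{-2})$ by
\[
\frac{dw}w=-\frac{\kappa(t)}{\kappa(\infty)}\frac{dt}t .
\]
Then $\Omega_{A,B}$ takes the form \eqref{eq:tate}. By compactness of $\mathcal P$, there is $R_0>1$ such that $w$ is a coordinate on $\{|t|\ge R_0\}$ with $|tw-1|<1/2$. Choose $r\in[1/(8R_0),1/(4R_0)]$ so that $q$ has no zero on $\{|w|=r\}$. This proves $(i)$ with $R_1=13R_0$.

Write the period lattice of a smooth fiber as $\varpi\langle1,\tau\rangle$, with $\tau$ in the standard fundamental domain. Then $\max(|A|^{1/2},|B|^{1/3})\le C|\varpi|^{-2}$ and $\im\tau\le C(1+\log^+|j|)$. Also $\max(|A|^{1/2},|B|^{1/3})\ge|AB|^{1/5}$. So for $|t|\le R_1$ the area of the fiber is at most
\[
C\,|AB|^{-1/5}\Bigl(\lambda+\log^+\frac{\|\Delta\|}{|\Delta(t)|}\Bigr).
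\]
Each $t$ is at distance at least $1/2$ from one of the ten zeros $t_k$ of $AB$. Hence $|AB|^{-1/5}\le C\sum_k|t-t_k|^{-9/5}$, which is uniformly bounded in $L^{11/10}$ of the disc. The logarithmic term is uniformly bounded in $L^{11}$, since $\deg\Delta\le12$. H\"older's inequality gives $(ii)$.
\end{proof}

A weak del Pezzo surface $W$ of degree one is the minimal resolution of a sextic in $\mathbb P(1,1,2,3)$ with rational double points \cite[Chapter 8]{D}. The sextic has an affine equation $y^2=x^3+A(t)x+B(t)$, and any given member $Y_W$ of $|K_W^{-1}|$ can be placed at $t=\infty$. Blowing up the base point $p_0$ of the pencil gives the elliptic surface, with the exceptional curve as zero section. When $Y_W$ is singular, the next lemma bounds $\lambda$ by periods.

\begin{lemma}\label{lem:disc}
Suppose that $(A,B)\in\mathcal P$ defines such a surface $W$, that $Y_W$ is singular, and that
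\begin{equation}\label{eq:Lambda}
\Bigl|\im\int_c\Omega_{A,B}\Bigr|\le\Lambda\,|c\cdot c|^{1/2}
\end{equation}
for all $c\in H_2(W\setminus Y_W,\R)$. Then $\lambda\le C(1+\Lambda)$.
\end{lemma}

\begin{proof}
Let $W^\circ$ be the part of the smooth elliptic surface over $t\in\C$. It is the union of $W\setminus Y_W$ and the zero section. So $H_2(W^\circ,\R)$ is spanned by the image of $H_2(W\setminus Y_W,\R)$ and the class of a fiber. The fiber lies in the radical and has period zero. Thus \eqref{eq:Lambda} holds on $H_2(W^\circ,\R)$.

Let $K\subset W^\circ$ be the compact region bounded by the hypersurface $\Sigma$ of Lemma \ref{lem:volume}, and put $\omega=\im\Omega_{A,B}$. Up to sign, the Euler number of $\Sigma$ is the number $k$ of zeros of $q$ in $\{|w|<r\}$. Since $Y_W$ is singular, $1\le k\le12$. By \eqref{eq:tate}, $\omega|_\Sigma$ comes from an area form on the base torus, whose total area is
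\[
m=\frac1{2\pi}\int_0^1\log\frac1{|q(re^{2\pi i\phi})|}\,d\phi\ \ge\ \frac{\lambda-C}{2\pi}.
\]
Here we used $|q|\le C\|\Delta\|$. Hence $\omega|_\Sigma=d\beta$, where $\beta$ is $\pm m/k$ times a connection form, and $|\int_\Sigma\beta\wedge\omega|=m^2/k$.

Extend $\beta$ to $K$. The form $\omega-d\beta$ defines a class in $H^2(K,\Sigma;\R)$, dual to some $c\in H_2(K,\R)$. We have
\[
c\cdot c=\int_c\omega=\int_K(\omega-d\beta)\wedge\omega=\frac12\vol(K)-\int_\Sigma\beta\wedge\omega .
\]
The first equality and \eqref{eq:Lambda} give $|c\cdot c|\le\Lambda^2$. By Lemma \ref{lem:volume}, $m^2/12\le C\lambda+\Lambda^2$. Together with the lower bound for $m$, this proves the lemma.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:family}}

Clearly $(iii)$ implies $(i)$.

\emph{$(i)$ or $(iv)$ implies $(ii)$.}
Assume $(i)$. Let $\sigma$ be the canonical section of $[\mathcal Y]$. Put $\psi=-\log|\sigma|_{h_s}$, and let $\varpi\ge0$ be the smooth form on $X_s$ which equals $dd^c\psi$ off $Y_s$. Since $Y_s^2=0$, we have $\varpi^2=0$. For a compactly supported $\chi\ge0$ on $\R$, Stokes' theorem then gives $\int\chi(\psi)\,d\psi\wedge d^c\psi\wedge\varpi=0$. By semi-positivity,
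\begin{equation}\label{eq:closed}
d\psi\wedge dd^c\psi=0
\end{equation}
(compare \cite{B,K4}). So $\chi(\psi)\,d\psi\wedge d^c\psi$ is a closed semi-positive $(1,1)$-form. Take $\chi\not\equiv0$ supported in $[t,t+1]$, with $t$ large and fixed. By $(i)$, this non-zero form is supported in $\{|\log|\sigma|_h+t|\le C\}$. For $s$ near $0$, that region is a transported copy of $\partial U\times[0,1]$.

Under $(iv)$ we get a form with the same properties from $\chi(v)\,dv\wedge d^cv$, where $v$ defines $\partial V_s$ and $\chi$ has small support. In either case the form defines a class in $H_2(\partial U,\R)$. The class is non-zero, since it pairs positively with a K\"ahler form. It lies in $\ker\Pi_s$ by type.

\emph{$(ii)$ implies $(iii)$ and $(iv)$.}
Suppose that $Y_0$ is a cycle. By continuity $\Pi_0$ is not injective, so $N_0$ is unitary flat by \eqref{eq:period}. By Lemma \ref{lem:normal}, $Y_0$ has arbitrarily small neighborhoods bounded by hypersurfaces of model (b) with non-zero Euler number. Theorem \ref{thm:stable} applies to each of them.

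Suppose that $Y_0$ is smooth. We use the deformation to the normal bundle. This is the family over $S\times\C$ whose fiber at $(s,\varepsilon)$ is $X_s\setminus Y_s$ for $\varepsilon\ne0$, and $N_s$ minus its zero section for $\varepsilon=0$. If $(z,w,s)$ are local coordinates with $\mathcal Y=\{w=0\}$, then $(z,w/\varepsilon,s,\varepsilon)$ are coordinates on the family. The form $\Omega_s=f(z,w,s)\,dz\wedge dw/w$ extends to it without zeros. The unit circle bundle of $N_0$ is of model (a), and the period condition is automatic. Apply Theorem \ref{thm:stable}, and then fix an arbitrarily small $\varepsilon\neq0$.

In both cases the hypersurfaces $\{v=0\}$ give $(iv)$. For $(iii)$, fix a non-zero $\chi\ge0$ supported in $(-\delta/2,\delta/2)$. The closed semi-positive forms $\chi(v)\,dv\wedge d^cv$ are uniformly bounded in every $C^k$, by interior estimates for pluriharmonic functions. Their masses are bounded below. They have square zero and vanish near $Y_s$, so their classes are multiples of $Y_s$. After rescaling by bounded factors, they are the curvature forms of metrics $h_s$. Normalize $\log(h_s/h)$ to have mean zero. Elliptic estimates then give $(iii)$. \qed

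\subsection{Proof of Theorem \ref{thm:main} for torsion $N$ and for rank two}\label{ss:rank2}

If $N$ has order $m$, let $f\colon X\to\mathbb P^1$ be the fibration with $f^*(0)=mY$. Take $V=f^{-1}(\C)$ and $u=\frac1m\log|f|$.

Let $Y$ be smooth with $\rank(N)=2$, so that $\vartheta$ is injective on $\Gamma$. The vector $(P_{12},P_{20},P_{01})$ is the cross product of $(\ell_j)$ and $(\vartheta_j)$. Its real and imaginary parts span the plane orthogonal to $(\vartheta_0,\vartheta_1,\vartheta_2)$, which contains no non-zero rational vector. By Theorem \ref{thm:DR}, there is a sequence of bases of $\Gamma$ with
\[
P_{10}\to0,\qquad P_{20}/P_{10}\to i .
\]
Inverting all three generators does not change the $P_{jk}$, so we may assume $\vartheta_0>0$.

Let $(X_n,Y_n)$ be the pairs given by Proposition \ref{prop:compact}. Each is obtained from the Weierstrass cubic of a lattice $\langle1,\tau_n\rangle$, with $\tau_n\to i$, by nine successive blow-ups on that curve. Along a subsequence the nine points converge. So the pairs are fibers at points $s_n\to0$ of one holomorphic family with $Y_0$ smooth. Normalize $\Omega_s$ so that $2\pi i\operatorname{Res}\Omega_s$ has periods $1$ and $\tau$. Then $\Omega=\pm P_{10}\Omega_{s_n}$ on $M$. By Theorem \ref{thm:family} $(iv)$, there are flat hypersurfaces $\Sigma_n\subset M$ with $\vol(K_{\Sigma_n})\le C|P_{10}|^2\to0$. Proposition \ref{prop:reduce} applies. \qed

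\begin{remark}\label{rmk:rank2}
In Theorem \ref{thm:family}, let $Y_0$ be a cycle and let $Y_s$ be smooth. The classes $F,T$ of \S\ref{ss:facts} span a rational plane in the radical of $H_2(X_s\setminus Y_s,\R)$. If $\Pi_s$ is not injective, a non-trivial real combination of $\operatorname{Re}\Omega_s$ and $\im\Omega_s$ vanishes on this plane. Its period vector on the end is then proportional to a rational vector. By the computation above, $\rank(N_s)\le1$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main} for cycles and for rank one}

Assume that $N$ is not torsion. For a cycle, normalize $\Omega$ as in Lemma \ref{lem:normal}. For smooth $Y$ with $\rank(N)=1$, let $\gamma_2$ generate $\ker\vartheta$, rescale $\Omega$ so that $\ell_2=1$, and put $\bar\Gamma=\Gamma/\langle\gamma_2\rangle$. Then $P_{20}=\vartheta_0$ and $P_{21}=\vartheta_1$, while $d:=|\im P_{10}|$ is the covolume of $\Gamma$ in $\C\times\R$.

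In both cases $\vartheta$ embeds $\bar\Gamma\cong\Z^2$ in $\R$. The periods of $\im\Omega$ on the end lie in $d\Z$, or vanish for a cycle. By \S\ref{ss:facts}, this gives:
\begin{enumerate}
\item[$(*)$] The periods of $\im\Omega$ on the classes of square zero in $H_2(M,\Z)$ form a discrete subgroup of $\R$.
\end{enumerate}
Fix a small $\varepsilon>0$. Below, $C$ may depend on $(X,Y)$, but not on $\varepsilon$ or $n$. We construct a flat hypersurface enclosing volume at most $C\varepsilon$.

\emph{Step 1: new compactifications.}
By Theorem \ref{thm:DR}, there is a sequence of bases of $\bar\Gamma$ with $(\vartheta_0,\vartheta_1)=(\varepsilon_n,\varepsilon_n')\to(\varepsilon,0)$. Let $(X_n,Y_n)$ be the pairs of Proposition \ref{prop:compact}. In the smooth case $Y_n=\C^*/q_n^{\Z}$ with $|q_n|=e^{-2\pi d/\varepsilon_n}$, and the monodromy of $N_n$ on the unit circle is trivial.

Contract the last exceptional curve of $X_n$ to a point $p_n$. The result is a weak del Pezzo surface $W_n$ of degree one. Write it as in \S\ref{s:elliptic}, with the image of $Y_n$ at $t=\infty$. The cubic at infinity is nodal or has large $j$-invariant. So after rescaling $x$ and $y$, we have $A_\infty=-3$ and $|B_\infty-2|\le\delta_0$. The zeros of $AB$ do not all coincide, since otherwise the sextic would have a singularity which is not a rational double point. An affine change of $t$, with the corresponding scaling of $x$ and $y$, therefore gives $(A_n,B_n)\in\mathcal P$.

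Comparing residues, and using $N_n=[p_0-p_n]$, we obtain
\[
\Omega=\pm\varepsilon_n\Omega_{A_n,B_n},\qquad \xi(p_n)=e^{\pm2\pi i\varepsilon_n'/\varepsilon_n}\to1=\xi(p_0).
\]

\emph{Step 2: the bound $\lambda_n\le C/\varepsilon$.}
In the smooth case the leading coefficient of $\Delta_n$ is comparable to $q_n$, and the bound follows. For a cycle, $\im\Omega$ vanishes on the radical of $H_2(M,\R)$, and the intersection form is definite on the quotient. So $|\im\int_c\Omega|\le C|c\cdot c|^{1/2}$ on $H_2(M,\R)$. As $W_n\setminus Y_{W_n}$ is an open subset of $M$, Lemma \ref{lem:disc} applies with $\Lambda=C/\varepsilon_n$.

\emph{Step 3: deformation from the limit.}
Along a subsequence $(A_n,B_n)\to(A,B)\in\mathcal P$, and $\Delta\not\equiv0$ by Step 2. Consider the family of sextics with coefficients near $(A,B)$, each blown up at a point $p$ near $p_0$ on its curve at infinity. The central fiber, where $p=p_0$, is the elliptic surface of $(A,B)$. The surfaces $X_n$ are the minimal resolutions of fibers tending to it. Let $\mathcal M$ be the locus where the family is a submersion, minus the strict transforms of the curves at infinity. The forms $\Omega_{A,B}$ give a holomorphic family of volume forms on $\mathcal M$.

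Let $\Sigma$ be the hypersurface of Lemma \ref{lem:volume} in the central fiber. It is a union of smooth elliptic curves, so it lies in $\mathcal M$. The plane $H_2^\circ(\Sigma)$ is spanned by an elliptic fiber and the torus $\{|\xi|=1\}$, whose periods are $0$ and $\pm1$. Transport these two classes to $X_n\setminus Y_n=M$. They are integral, and they have square zero because they lie in a two-sided hypersurface. Their periods for $\im\Omega$ tend to $0$, so by $(*)$ they vanish for large $n$.

Thus the period map is real-valued on the plane $H_2^\circ(\Sigma)$, and so is not injective. Theorem \ref{thm:stable} gives flat hypersurfaces $\Sigma_n\subset M$ which tend to $\Sigma$ in $C^1$ inside $\mathcal M$.

\emph{Step 4: the volume.}
Let $K$ be the compact region of the central fiber bounded by $\Sigma$ and disjoint from $t=\infty$. It is covered by two open subsets of the total space. The first is $\{|t|<R_1\}$ in the affine chart $(t,x,y)$. The second is a neighborhood in $\mathcal M$ of the part of the zero section lying in $K$, chosen so small that its fibers have volume at most $1$. For large $n$, the hypersurface $\Sigma_n$ bounds a compact region of its fiber inside the union of these two sets. The preimage of that region in $X_n$ is $K_{\Sigma_n}$. By Lemma \ref{lem:volume} $(ii)$ and Step 2,
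\[
\vol(K_{\Sigma_n})\le\varepsilon_n^2\,(C\lambda_n+1)\le C\varepsilon .
\]
Since $\varepsilon$ is arbitrary, Proposition \ref{prop:reduce} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Choose compactly supported smooth functions $\chi_j\ge0$ on $(-\infty,R)$ with no common zero. Each $\chi_j(u)\,du\wedge d^cu$ is a smooth closed semi-positive form on $X$ whose class is a multiple of $Y$. A sum of these forms with rapidly decreasing positive coefficients is smooth. It is non-zero on $V\setminus Y$ outside the critical set of $u$, and a multiple of it is a curvature form of $K_X^{-1}$. This proves $(i)$.

For $(ii)$, the vector field on $V$ which is $\Omega$-dual to $\partial u$ is holomorphic. It is complete, since it is tangent to the compact level sets of $u$. Near $Y$ it is a constant multiple of $\partial/\partial z$. For a cycle this field is periodic. In rank one, $a_{\gamma_2}$ is invariant under the dense group of translations $\vartheta(\Gamma)$, so it is constant, and again $\partial/\partial z$ is periodic. By the identity theorem the flow is periodic on all of $V$. \qed

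\subsection{Proof of Proposition \ref{prop:disc}}

As in \cite{FT}, the obstruction comes from non-isotrivial elliptic fibrations. Suppose that $h_s$ is continuous on an open set. Take a flex of the cubic as origin. Then $N_s$ is torsion exactly when $\sum p_k$ is a torsion point, whereas a $(-2)$-curve imposes a relation $\sum m_kp_k=0$ with the $m_k$ not all equal. So the open set contains a point $0$ where $N_0$ is torsion, $j(Y_0)\ne0$, and $X_0$ has no $(-2)$-curve. The fibration of $X_0$ then has a nodal or cuspidal fiber, where $j$ is $\infty$ or $0$. Hence it is not isotrivial.

Put $\psi_s=-\log|\sigma|_{h_s}$ and fix a large $t$. The hypersurfaces $\{\psi_s=t\}$ converge in $C^1$ to the $3$-torus $\Sigma=\{\psi_0=t\}$, and we identify them with it. The restriction $\theta_s$ of $d^c\psi_s$ is closed by \eqref{eq:closed}, and $\theta_s\wedge\Omega_s=0$ on $\Sigma$. By the formula for the periods $P_{jk}$, its class is a multiple of the homomorphism $\vartheta$ of \S\ref{s:compact}.

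Let $\theta'$ be any closed real $1$-form on $\Sigma$ whose class is independent of that of $\theta_0$. Moving one point changes $N_s$ arbitrarily. So we can let $s\to0$ in such a way that
\[
\theta_s=a_s\,d\phi_s+\varepsilon_s\theta',\qquad a_s\to1,\quad0\ne\varepsilon_s\to0 .
\]
Here the $\phi_s$ are maps to a fixed circle, converging uniformly to a map $\phi_0$ whose fibers are elliptic fibers of $X_0$. If $f$ is a smooth function of mean zero on the circle, then $f(\phi_s)\,d\phi_s$ is exact. Hence $\int_\Sigma f(\phi_s)\,\theta'\wedge\Omega_s=0$, and the same holds in the limit $s=0$.

Write $\Omega_0|_\Sigma=d\phi_0\wedge\eta$. We have shown that the integral of $\theta'\wedge\eta$ over a fiber of $\phi_0$ does not depend on the fiber. As $\theta'$ is arbitrary, the elliptic curves in $\Sigma$ all have the same periods. So the fibration is isotrivial, a contradiction. \qed

\end{document}
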